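# Largest possible superconductivity depression by the proximity effect in La₀.₇Ca₀.₃MnO₃ / YBa₂Cu₃O₇₋δ superlattices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine how far the critical temperature of a superconducting layer N unit cells thick can be lowered by its surroundings. In the layered BCS model we derive lower bounds on Tc that contain no parameter of the ferromagnet or of the interface. A half metallic interface reaches the main bound exactly for N=3, and to leading order for larger N. The largest fractional depression at large thickness d is π²ξc²/d², even with arbitrary interface disorder. We also find the exact worst case in quasiclassical theory at any mean free path, and give a bound that includes thermal fluctuations. With the parameters of YBa₂Cu₃O₇ (YBCO), smooth interfaces can destroy superconductivity only below 3 unit cells, and no interface lowers the mean field Tc of 12 unit cells by more than 1 K. Within the model, the large depressions measured next to La₀.₇Ca₀.₃MnO₃ (LCMO) require a change in the interior of the YBCO.

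Heterostructures of ferromagnetic (F) manganites and superconducting (S) cuprates bring a nearly fully polarized metal into contact with a high Tc condensate. Their use in spin devices depends on how much damage this contact does. Sefrioui et al. [1] found that LCMO/YBCO superlattices do not superconduct below 3 YBCO unit cells, and reach 85 K at 12 cells, compared with 90 K for single films. They left open whether the cause is the F/S proximity effect or spin injection, and later pointed out the lack of a theory for fully polarized ferromagnets [2]. Later experiments found both longer [3] and shorter [4] length scales. Proposed explanations include self-injection of spins [3], a magnetization induced in the cuprate [5], and strain, which is supported by a similar depression next to paramagnetic LaNiO₃ [6].

Tc has been calculated for diffusive F/S multilayers [7], spin active walls [8], clean trilayers [9] and stacks of atomic layers, including half metals [10]. Each calculation chooses a spacer and an interface, so its failure to fit the data leaves room for another choice, such as one that generates triplet pairs. The familiar estimate with a vanishing order parameter at the interface [7,11] belongs to the diffusive or Ginzburg-Landau (GL) limit and does not cover a few weakly coupled planes. In this letter we minimize Tc over the spacer and the interface. We have not found this extremal problem treated before. The work is theoretical, and all measured values are taken from the literature.

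We use the atomic layer model [10] with ħ=k_B=1. The cells of one YBCO layer are numbered n=0,…,L, with L=N−1. The cells 1,…,L−1 form the *core*. Each core cell carries one two dimensional band ε(**k**) of constant density of states, and a weak coupling singlet interaction with form factor η(φ), where ⟨η²⟩=1. Neighboring core cells are joined by a hopping t. The bulk critical temperature is T₀.

Everything else is called the *surroundings*: the two interface cells, the spacers and the other periods of the superlattice. The pairing interaction there may be attractive or absent. The bond from each end of the core to its interface cell conserves **k** and is a spin matrix V with ½ tr V†V ≤ t². An unmodified bond gives equality.

Let H be the normal state one electron Hamiltonian and $\tilde H$ its time reverse. For Matsubara frequencies ω>0 put $G=(i\omega-H)^{-1}$ and $\tilde G=(i\omega-\tilde H)^{-1}$. For a pair field Δ=uₙη(φ) confined to the core, the Gor'kov kernel is

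$$K_\omega=\mathrm{Re\,Tr}\,[\Delta^\dagger G\,\Delta\,\tilde G^\dagger]. \tag{1}$$

On operators diagonal in **k**, Tr means ∫dε, the average over φ and spin, and the sum over cells. The normal state is unstable if

$$\ln\frac{T_0}{T}>2\pi T\sum_{\omega>0}\left(\frac1\omega-\frac{K_\omega}{\pi\|u\|^2}\right) \tag{2}$$

for some u. This is the usual variational criterion [11,12], and it is also necessary when the surroundings have no pairing. We define Tc as the highest temperature of a laterally uniform instability, or zero if there is none. Modulated states and first order transitions could only raise it. All induced triplet amplitudes are contained in (1).

In the bulk, uₙ=e^{ipn} gives

$$\frac{K_\omega}{\|u\|^2}=\frac\pi\omega\left\langle\frac1{1+x_k}\right\rangle_k,\qquad x_k=\frac{4t^2}{\omega^2}\sin^2\frac p2\,\sin^2\!\left(k+\frac p2\right), \tag{3}$$

where k is the wave number along the c axis. Expanding (2) to order p² relates t to the GL coherence length ξc and the cell height c:

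$$r\equiv\frac{\xi_c^2}{c^2}=\frac{7\zeta(3)\,t^2}{8\pi^2T_0^2}. \tag{4}$$

We begin with *smooth* surroundings. These conserve **k** and consist of further atomic layers together with self energies that do not vary with ε, as is usual for a wide band spacer. Precisely,

$$G=(i\gamma-\varepsilon-h)^{-1},$$

where h and γ are finite Hermitian matrices in cell and spin indices, γ ≥ ω, and γ acts as ω on the core. Outside the core they may depend in any way on φ and ω. This allows any exchange splitting, transparency, spacer thickness, spin-orbit coupling or noncollinear stacking of moments.

Define

$$b_N=\sqrt2\,t\sin\frac{\pi}{2(N-1)},\qquad y=\frac{b_N^2}{\pi^2T^2},\qquad \Phi(y)=\sum_{j=1,3,5,\dots}\frac2j\,\frac{y}{j^2+y}.$$

Let $T_N^-$ be the supremum of the temperatures with ln(T₀/T)>Φ(y). Let $T_N^+$ be the supremum of those with ln(T₀/T)>⅔Φ(3y/2). Our main result is that, for every t and every N ≥ 3,

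$$\boxed{\,T_N^-\ \le\ \inf_{\text{smooth surroundings}}T_c\ \le\ T_N^+\,} \tag{5}$$

and that the infimum equals $T_N^-$ for N=3.

The temperature $T_N^-$ is the instability temperature of a bulk superconductor with Zeeman energy b_N [13]. Thus a ferromagnet, however strong, does no more harm than a uniform field b_N. Term by term, Φ(y) and ⅔Φ(3y/2) differ by a factor of at most 1+y/2. For YBCO with N ≥ 4 this is below 1.02 at the transition, so (5) practically fixes the worst case.

To prove the lower bound, fix φ and regard u as a real diagonal matrix that vanishes outside the core. Use the scalar product ⟨X,Y⟩=½ tr X†Y and put $F=\int d\varepsilon\,Gu\tilde G^\dagger$. Then K_ω is the average of Re⟨u,F⟩ with weight η².

The eigenvalues of iγ−h lie in the upper half plane, so the principal value of ∫dε G is −iπ. The same holds for $\tilde G$. For $Y=Gu\tilde G^\dagger$ we have

$$G^{-1}Y-Y(\tilde G^\dagger)^{-1}=u\tilde G^\dagger-Gu,$$

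and integration over ε gives

$$\gamma F+F\tilde\gamma+i(hF-F\tilde h)=2\pi u. \tag{6}$$

The map $X\mapsto hX-X\tilde h$ is Hermitian. The real part of the scalar product of (6) with F therefore yields

$$\pi\,\mathrm{Re}\langle u,F\rangle\ge\omega\|F\|^2 .$$

The scalar product of (6) with u yields

$$2\pi\|u\|^2=\langle 2\omega u-iC,\,F\rangle,\qquad C=hu-u\tilde h .$$

Because ⟨u,C⟩ is real, ‖2ωu−iC‖²=4ω²‖u‖²+‖C‖². The Cauchy-Schwarz inequality then bounds ‖F‖ from below, and we obtain

$$\mathrm{Re}\langle u,F\rangle\ \ge\ \frac{\pi\omega\,\|u\|^2}{\omega^2+\|C\|^2/(4\|u\|^2)}. \tag{7}$$

The matrix C is known as a measure of pair breaking in bulk multiband systems [14]. What matters here is that it contains no matrix element internal to the surroundings, since u vanishes there. Each core bond contributes 2t²(uₙ₊₁−uₙ)² to ‖C‖². The end bonds contribute at most $2t^2u_1^2$ and $2t^2u_{L-1}^2$. For uₙ=sin(πn/L),

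$$\|C\|^2\le2t^2\sum_{n=0}^{L-1}(u_{n+1}-u_n)^2=4b_N^2\|u\|^2 .$$

Inserting (7) in (2) gives Tc ≥ $T_N^-$. If t depends on φ, this lower bound still holds by convexity, with t² replaced by ⟨η²t²⟩ both in b_N and in (4).

For the upper bound, take interface cells that have the same band as the core, no pairing and no further neighbors. Give the end bonds the amplitude 0 for spin up and √2 t for spin down. This is an admissible half metallic interface.

The two spins then move in the odd and even sectors of a ring of 2L sites. If R(n) is the Green function of the ring, their Green functions in the core are R(n−n′)∓R(n+n′). The mixed products in (1) add up to a purely imaginary quantity, which leaves the kernel

$$\int d\varepsilon\,\left(|R(n-n')|^2-|R(n+n')|^2\right).$$

Its eigenvectors are sin pn with p=mπ/L and m=1,…,L−1. Its eigenvalues are given by (3), averaged over the 2L values k=jπ/L.

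The mean of x_k is $\bar x=2t^2\sin^2(p/2)/\omega^2\ge b_N^2/\omega^2$. For N=3 only p=π/2 occurs and every x_k equals $b_3^2/\omega^2$, so Tc=$T_3^-$. For N ≥ 4 the mean of x_k² is $3\bar x^2/2$, and the Cauchy-Schwarz inequality gives

$$\left\langle\frac{x}{1+x}\right\rangle\ \ge\ \frac{\bar x^2}{\langle x(1+x)\rangle}=\frac{\bar x}{1+3\bar x/2}\ \ge\ \frac{b_N^2}{\omega^2+3b_N^2/2}.$$

The right side of (2) is thus at least ⅔Φ(3y/2) for every u. This completes the proof of (5).

A simpler form follows from Φ(y) ≤ 7ζ(3)y/4. With θ=T/T₀,

$$T_c\ge T\quad\text{whenever}\quad\theta^2\ln\frac1\theta>\alpha_N\equiv4r\sin^2\frac{\pi}{2(N-1)}. \tag{8}$$

The maximum of θ²ln(1/θ) is 1/(2e). Hence every layer with N ≥ 3 superconducts if r<1/(4e)≈0.092. For YBCO, ξc≈0.3 nm [15] and c=1.17 nm give r≈0.066. Layers with N ≤ 2 have no core and can be made normal. The threshold of 3 unit cells found in [1] is therefore the largest that smooth surroundings can produce.

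Table I lists the bounds. As an example of the accuracy of (5), the worst case for N=4 lies between 83.5 and 83.8 K.

**Table I.** Lower bounds on Tc for T₀=90 K and r=0.066. Each entry can be checked by substitution. The N=17 sample is a bilayer with 20 nm of YBCO.

| N | Smooth surroundings, Eq. (8) | Arbitrary surroundings, Eq. (9) | Measured with LCMO |
|---|---|---|---|
| 3 | 74 K | | |
| 4 | 83.3 K | | |
| 5 | 86.2 K | | 50 K [2] |
| 6 | 87.6 K | 72 K | |
| 7 | 88.3 K | 83.5 K | |
| 12 | 89.5 K | 89.0 K | 85 K [1] |
| 17 | 89.7 K | 89.6 K | 23 K [3] |

The measured values lie below the bounds, so we must examine what the smooth model omits. Roughness, Mn on Cu sites in the interface cells and magnetic domains all break the conservation of **k**. Narrow resonances make the self energy depend on ε. We therefore now let the Hamiltonian of the surroundings be *any* Hermitian operator. For N ≥ 5, with τ=t/(πT), we find

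$$T_c\ge T\quad\text{whenever}\quad\theta^2\ln\frac1\theta>\alpha_{N-2}\left[1+\frac{32\,\tau^2(1+\tau^2)}{N-3}\right]. \tag{9}$$

To prove this, let h₀ be the hopping matrix of the detached core, let g=(iω−ε−h₀)⁻¹, and let V now denote both end bonds together. The core block of G is exactly g+gV†GVg, and similarly for $\tilde G$. We need only the operator norm bounds ‖V‖² ≤ 2t² and $\|G\|,\|\tilde G\|,\|g\|\le1/\omega$.

On the core choose uₙ=sin[π(n−1)/(N−3)], which vanishes on the first and last core cells. It has ‖u‖²=(N−3)/2, and its steps are at most δ=2 sin[π/(2(N−3))]. The term of (1) with two factors g describes a detached core. By (7) it is at least

$$\frac\pi\omega\|u\|^2\left(1-\frac{b_{N-2}^2}{\omega^2}\right),\qquad b_{N-2}^2=\frac{t^2\delta^2}{2}.$$

To control the other terms, note that u|1⟩=0 and ‖[h₀,u]‖ ≤ 2tδ. It follows that $\|u\,e^{-ih_0s}|1\rangle\|\le2t\delta s$. Plancherel's theorem gives

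$$\int d\varepsilon\sum_nu_n^2|g_{n1}|^2=2\pi\int_0^\infty ds\,e^{-2\omega s}\,\|u\,e^{-ih_0s}|1\rangle\|^2\le\frac{2\pi t^2\delta^2}{\omega^3}.$$

The same holds at the other end. The squared Hilbert-Schmidt norms of ΔgV† and VgΔ, and of their time reversed partners, are therefore at most J=4πt⁴δ²/ω³. These operators are diagonal in **k** even though G is not.

By Hölder's inequality, each of the two mixed terms of (1) has modulus at most J/ω². The term containing both G and $\tilde G$ has modulus at most 2t²J/ω⁴. Adding the four terms,

$$K_\omega\ge\frac\pi\omega\|u\|^2\left\{1-\frac{b_{N-2}^2}{\omega^2}\left[1+\frac{32}{N-3}\,\frac{t^2}{\omega^2}\left(1+\frac{t^2}{\omega^2}\right)\right]\right\}.$$

Using t/ω ≤ τ in the square bracket and summing in (2) proves (9).

Equation (9) and the upper bound in (5) agree to leading order at large N. For fixed t and d=Nc they give

$$\sup_{\text{all surroundings}}\frac{T_0-T_c}{T_0}=\frac{\pi^2\xi_c^2}{d^2}+O(N^{-3}). \tag{10}$$

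No long length of the spacer, such as a triplet penetration depth, can therefore enlarge the leading term of the depression.

We next allow impurity scattering inside the superconductor. In the quasiclassical regime, where ξc ≫ c as in metallic superlattices, the minimization can be done exactly. The pair amplitude f(z,**k**) is a spin matrix obeying the linearized Eilenberger equation [16],

$$(D+v_z\partial_z)f=2\pi u(z)\eta,\qquad 0<z<d. \tag{11}$$

Here D is 2ω plus the collision operator, which is Hermitian, nonnegative and independent of spin and z. Scalar products of functions of z now include ∫dz as well as the Fermi surface average, and K_ω=Re⟨uη,f⟩ in (2).

We require only that the interfaces be *passive*, meaning that the net outward flux $[\langle v_z\,\mathrm{tr}f^\dagger f\rangle]_0^d$ is nonnegative. Absorption, specular or diffuse reflection and spin rotation all have this property.

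Let T_b(q) be the instability temperature of the bulk at pair momentum q along z. It follows from (2) with K_ω/‖u‖² equal to

$$\kappa(q)=2\pi\,\mathrm{Re}\langle\eta,(D+iqv_z)^{-1}\eta\rangle=2\pi\langle\eta,w\rangle,\qquad w=(D+q^2v_zD^{-1}v_z)^{-1}\eta .$$

Suppose the Fermi surface, η and the collisions are symmetric under z→−z. Then, for every thickness and mean free path,

$$\min_{\text{passive interfaces}}T_c=T_b(\pi/d). \tag{12}$$

The proof uses a quadratic form known from neutron transport [17]. Passivity and (11) give 2πK_ω ≥ ⟨f,Df⟩. Take q=π/d, u=sin qz, X=uw and Z=(D−v_z∂_z)X. Since X vanishes at both faces, integration by parts gives

$$\langle Z,f\rangle=\kappa\|u\|^2,\qquad\langle Z,D^{-1}Z\rangle=\frac{\kappa\|u\|^2}{2\pi}.$$

The Cauchy-Schwarz inequality yields ⟨f,Df⟩ ≥ 2πκ‖u‖². Thus K_ω ≥ κ(π/d)‖u‖², and Tc ≥ T_b(π/d).

Now take specular walls that reverse the sign of the singlet amplitude, as a magnetic insulator with spin mixing angle π does [8]. The bulk solution for u=sin(mπz/d) satisfies this boundary condition by symmetry. It is the only solution, since the difference of two would have ⟨f,Df⟩ ≤ 0. The eigenvalues of the kernel are therefore κ(mπ/d). Because κ decreases with q, the largest is κ(π/d), which proves (12).

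For a clean isotropic superconductor with gap Δ₀, the bulk criterion takes the standard form

$$\int dE\,\left(-\frac{\partial n_F}{\partial E}\right)\big\langle\ln|2E+qv_z|\big\rangle<\ln\Delta_0 ,$$

where n_F is the Fermi function. The angular average increases with |E| from its value ln(qv_F/e) at E=0. A solution thus exists exactly when qv_F<eΔ₀. The largest critical thickness that passive interfaces can produce is then π²ξ₀/e≈3.63ξ₀, with ξ₀=v_F/(πΔ₀).

Thermal fluctuations also lower Tc in ultrathin layers, which is why PrBa₂Cu₃O₇ (PBCO) spacers served as a reference in [1]. We treat them in the Lawrence-Doniach model [18] on a lattice, with weight exp(−E₀𝓕/T) and

$$\mathcal F=\sum_{n,x}\Big[\Big(\frac T{T_0}-1\Big)|\Psi_{nx}|^2+B|\Psi_{nx}|^4\Big]+\rho\sum_{n,\langle xx'\rangle}|\Psi_{nx}-\Psi_{nx'}|^2+r\sum_{n,x}|\Psi_{n+1,x}-\Psi_{nx}|^2 .$$

Here E₀, B and ρ are positive constants. The transition temperature is the supremum of the temperatures at which correlations do not decay exponentially. Call it T_free(N) for a layer with inert surfaces. Call it T_F(N) when the local terms in the two interface cells are replaced by arbitrary site dependent confining functions of |Ψ|. For N ≥ 4,

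$$T_F(N)\ge T_{\rm free}(N-2)-rT_0 . \tag{13}$$

We use Ginibre's inequality [19]. For complex fields with nonnegative couplings and single site weights depending on |Ψ|, it states that ⟨Re ΨΨ′*⟩ increases with each coupling and decreases with the coefficients of |Ψ|² and |Ψ|⁴.

First delete the bilinear couplings between the core and the interface cells. This leaves a free layer of N−2 cells with an extra r|Ψ|² on its outer cells. Then add the same term to the remaining cells. Both steps lower the correlations, and the result is the free functional at T′=T+rT₀.

Rescaling Ψ by (T/T′)^{1/2} turns the weight into that at temperature T′, with B reduced to BT/T′. Restoring B lowers the correlations again. The core correlations at T are thus at least T/T′ times those of the free layer at T′, which proves (13).

For YBCO, rT₀≈6 K. Interface pair breaking can therefore shift the curve Tc(N) by at most two cells and 6 K. This does not exclude the 85 K measured at N=12, but it does conflict with other data if PBCO is taken as the inert reference. Five cells between PBCO already have the bulk Tc [2], so (13) requires about 84 K or more for the sample that shows 23 K [3]. Also, a single cell between PBCO superconducts at 30 K, while five cells lose superconductivity next to sufficiently thick LCMO [2].

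We can now return to the two scenarios of [1]. The F/S proximity effect is too weak. By (8), the three measurements in Table I would require ξc of at least 0.65, 0.92 and 2.5 nm. The elastic exchange of polarized quasiparticles at zero bias is part of H and obeys the same bounds. Injection driven by a current is not covered, but it must disappear with the current, and the transitions quoted from [3] were measured magnetically.

What remains is a change of the core itself, and the bounds measure how large it must be. Equation (8) applies to any three consecutive undisturbed cells, with the other cells counted as smooth surroundings. A mean field Tc below 86.2 K thus means that the layer contains no such block.

If the change is an exchange field **m**ₙ·**σ** in the core, as proposed in [5], C acquires the diagonal elements 2uₙ**m**ₙ·**σ**. The lower bound in (5) then holds with

$$b_N^2\ \to\ b_N^2+\frac{\sum_nu_n^2|\mathbf m_n|^2}{\sum_nu_n^2},\qquad u_n=\sin\frac{\pi n}{L}.$$

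A mean field Tc of 85 K at N=12 requires a root mean square exchange energy of at least 3.5 meV, with a weight that peaks at the center of the layer. The bounds do not distinguish such a field from a loss of holes or from structural changes [6]. Their application to YBCO also assumes one effective band per cell and weak coupling, and omits inelastic processes in the spacer.

In summary, we have bounded the proximity depression of Tc over all spacers and interfaces in the layered BCS model, and have constructed interfaces that reach the bounds exactly or to leading order. In the quasiclassical limit the worst case is known exactly at every thickness and mean free path. An interface effect can account for the loss of superconductivity below 3 YBCO unit cells. Within these models it cannot account for the large depression of thicker layers.
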